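\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\inr}{\operatorname{inr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\E}{\mathbf E}
\newcommand{\frh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{\bf On the least nodal measure of spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the following about spherical harmonics of degree $n$ on $\bbS^m$: the least measure of a nodal set, divided by that of the equator, is $1+n/m$ up to a factor $n^{o(1)}$, uniformly in $m$; it is negligible in comparison with the nodal measure of the zonal harmonic whenever both $m$ and $n$ are large (so the constant in Yau's lower bound tends to zero as the dimension grows, even for round spheres); the least inner radius of the complement of a nodal set is exactly $\pi/2n$.
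\end{abstract}

\section*{Introduction}
This article deals with the question of how small the nodal set of a spherical harmonic can be, with attention to the dependence on the dimension.

Let $m\ge2$, $n\ge1$, and let $\cH^{m+1}_n$ be the space of real homogeneous harmonic polynomials of degree $n$ on $\bbR^{m+1}$. On $\bbS^m$ they are eigenfunctions of $-\Delta$ with eigenvalue $\la_n=n(n+m-1)$. We write $N_u\subset\bbS^m$ for the zero set of $u$, $\frh^k$ for the Hausdorff measure, and put $\omega_k=\frh^k(\bbS^k)$,
\[
V(u)=\frac{\frh^{m-1}(N_u)}{\omega_{m-1}},\qquad
v(m,n)=\inf\{V(u):\ u\in\cH_n^{m+1},\ u\ne0\}.
\]
Gichev \cite{Gi} showed that the maximum of $V$ is $n$ and that its mean value is $\sqrt{\la_n/m}$ (for the latter, see also \cite{Be}). His lower bounds concern $\bbS^2$ only: $V(u)>(n+\frac12)/j_0$, where $j_0\approx2.4048$, and the inner radius of $\bbS^2\setminus N_u$ is at least $\arcsin\frac1n$. He suggested that the two minima are attained at the zonal and the sectoral harmonics, respectively.

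The lower bound $c\sqrt\la$ for the nodal measure, conjectured by Yau, is due to Br\"uning \cite{Br} for surfaces (Savo \cite{Sa} gave an explicit constant), to Donnelly and Fefferman \cite{DF} for analytic metrics, and to Logunov \cite{Lo} for smooth ones. Local bounds in terms of the growth of a harmonic function were proved in \cite{LPS} and, in sharp form, by Wang \cite{Wa}. Kokarev \cite{Ko} studies the minimization of the nodal measure for harmonic functions in a ball. The general lower bounds show that $v(m,n)$ has order $n$ for fixed $m$, but they do not specify the dependence on $m$.

We find $v(m,n)$ for all $m$ and $n$ up to a factor $n^{o(1)}$ (Theorem~\ref{main}):
\[
\frac12\cdot\frac{n+m-1}{m}\le v(m,n)\le Ce^{60\sqrt{\log n}}\cdot\frac{n+m-1}{m}.
\]
With this accuracy, the mean value of $V$ is the geometric mean of its extreme values. The main point is the upper bound. For instance, if $m\ge n$, then the nodal set of the zonal harmonic is at least as large as $c\sqrt n$ equators, whereas we construct a nodal set as small as $n^{o(1)}$ equators. For fixed $m$ and very large $n$ that bound says nothing, and a second construction is needed. Together they show that $v(m,n)=o(\sqrt{\la_n/m})$ as $\min(m,n)\to\infty$ (Theorem~\ref{large}). Thus the analogue of Gichev's first guess fails for all large $m$ and $n$. His second guess is true in every dimension (Theorem~\ref{inner}); this is a short consequence of a classical inequality.

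The first construction is a quantitative Runge theorem for the complement of a hierarchy of balls, taken from the coverings of Erd\H os and Rogers \cite{ER}. Deducing approximation from unique continuation by duality is an idea of Lax and Malgrange; see \cite{RS} for a quantitative version. Eigenfunctions of almost constant sign in a small disc were constructed in \cite{NPS}, and entire functions are built by approximation on a hierarchy of scales in \cite{BGLS}. The logarithmic derivative and its Cayley transform, which we use to count zeroes, also appear in \cite{Wa}.

We do not know whether the factor $e^{60\sqrt{\log n}}$ can be removed. The constructions require very large dimensions. For $m=2$, our lower bound for the length is weaker than that of \cite{Gi}, and the minimality of the zonal harmonic is not decided here.

\section{Estimates of nodal measure by means of great circles}

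\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $m\ge2$ and $n\ge1$,
\[
\frac{n+m-1}{2m}\le v(m,n)\le Ce^{60\sqrt{\log n}}\,\frac{n+m-1}{m}.
\]
\end{theorem}

We write $\av$ for the average over a sphere or a flat torus. For a real trigonometric polynomial $f\not\equiv0$, let $2\nu(f)$ be the number of its zeroes in $[0,2\pi)$, with multiplicities. Let $f(t)=u(a\cos t+b\sin t)$, where $(a,b)$ is a random orthonormal pair. The singular part of $N_u$ has dimension at most $m-2$, so the zeroes of $f$ are almost surely simple. Crofton's formula (\cite[3.2.48]{Fe}) gives
\begin{equation}\label{crofton}
V(u)=\E\,\nu(f)\le n.
\end{equation}
The random plane may equally be spanned by two independent standard Gaussian vectors. Hence $V(u)$ does not change when $u$ is regarded as a polynomial in one more variable. The product of $u$ and this variable is also harmonic. Therefore
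\begin{equation}\label{mono}
v(m+1,n)\le v(m,n),\qquad v(m+1,n+1)\le v(m,n)+1.
\end{equation}
In the next two lemmas, $f\not\equiv0$ is a real trigonometric polynomial of degree $k\le n$, and $\nu=\nu(f)$.

\begin{lemma}\label{low}
The averages $I_\ep=\av\dfrac{-ff''}{f^2+\ep^2}$ satisfy $I_\ep\le n^2$ and $\limsup\limits_{\ep\to0}I_\ep\le2n\nu$.
\end{lemma}
\begin{proof}
The function $g=f+i\ep$ has no real zeroes and has winding number zero. Thus $g=c\prod_{j=1}^k(1-a_j/z)(1-b_jz)$, where $z=e^{it}$ and $|a_j|,|b_j|<1$. Expanding $g'/g$ in a Fourier series, we get
\[
-I_\ep=\Re\av\frac{g''}{g}=\Re\av\Bigl(\frac{g'}g\Bigr)^2
=\sum_{j,l=1}^k2\Re\frac{a_jb_l}{1-a_jb_l}.
\]
Each term is at least $-1$. As $\ep\to0$, $k-\nu$ of the $a_j$ tend to the zeroes $c_j$ of $f$ in $|z|<1$, and $k-\nu$ of the $b_j$ tend to $\bar c_j$. The sum of the corresponding $(k-\nu)^2$ terms tends to $2\sum_{r\ge1}|\sum_jc_j^r|^2\ge0$. At most $2k\nu$ terms remain.
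\end{proof}

For a function $g$ on a sphere or a torus and $s>0$, set
\[
Q_s(g)=\av\min\Bigl(s,\frac{|\nabla g|^2}{sg^2}\Bigr),
\]
where the minimum is taken to be $s$ at the zeroes of $g$.

\begin{lemma}\label{count}
$\nu(f)\le24\,Q_n(f)$.
\end{lemma}
\begin{proof}
Reflecting zeroes in the unit circle, write $|f(t)|=c\prod_{j=1}^{2k}|1-a_je^{it}|$, where $|a_j|\le1$, with equality for exactly $2\nu$ indices. Set
\[
F(z)=n+\sum_j\frac{a_jz}{1-a_jz},\qquad \Phi=\frac{F-n}{F+n}.
\]
In the unit disc, $\Re F\ge0$ and $|\Phi|\le1$. On the circle, $\Im F=f'/f$ and $\av\Re F=n-\nu$. Since $\Phi(0)=0$, we have $\av\Phi=\av\Phi^2=0$. Further,
\[
\frac{\Re F}n=\frac{1-|\Phi|^2}{|1-\Phi|^2}\ge(1-|\Phi|^2)(2-|1-\Phi|^2)\ge1+2\Re\Phi-3|\Phi|^2 .
\]
Hence $\nu/n\le3\av|\Phi|^2=6\av(\Im\Phi)^2$. Finally, $|\Im\Phi|=2n|\Im F|/|F+n|^2\le2|f'|/(n|f|)$ and $|\Im\Phi|\le1$.
\end{proof}

The mean square of the derivative of $u$ in a random direction is $|\nabla u|^2/m$. By (\ref{crofton}), Lemma~\ref{count}, and concavity of the minimum,
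\begin{equation}\label{VQ}
V(u)\le24\,m^{-1/2}Q_{n\sqrt m}(u).
\end{equation}
The following proposition is proved in the next section.

\begin{proposition}\label{constr}
Let $n$ be even and sufficiently large, $d=\lceil e^{\sqrt{\log n}}\rceil$, and $d^{59}\le m\le n$. Then $m^{-1/2}Q_{n\sqrt m}(u)\le d^{59}n/m$ for some nonzero $u\in\cH^{m+1}_n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The mean of the second derivatives of $u$ along the great circles through a point is $-\la_nu/m$. Hence
\[
\E I_\ep=\frac{\la_n}m\av\frac{u^2}{u^2+\ep^2}\to\frac{\la_n}m\qquad(\ep\to0).
\]
Lemma~\ref{low} and Fatou's lemma give $\la_n/m\le2nV(u)$, which is the lower bound.

If $n$ is bounded or $m<d^{59}$, the upper bound follows from $V\le n$. For the other pairs with $n$ even and $m\le n$, it follows from (\ref{VQ}) and Proposition~\ref{constr}. The inequalities (\ref{mono}) extend it first to $m>n$ and then to odd $n$.
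\end{proof}

\section{Construction of harmonics with small nodal sets}

In this section $m,n,d$ are as in Proposition~\ref{constr}. In particular, $\log n\le\log^2d$, and inequalities are asserted for $n$ greater than an absolute constant. By $B(p,r)$ we denote an open ball in $\bbR^d$, and by $\|\cdot\|$ the $L^2$ norm.

Write a point of $\bbS^m$ as $X=(X',X'')\in\bbR^d\times\bbR^{m+1-d}$ and set $x=X'/(1+|X''|)$. The metric of $\bbS^m$ becomes
\[
\frac{4|dx|^2}{(1+|x|^2)^2}+\Bigl(\frac{1-|x|^2}{1+|x|^2}\Bigr)^2g_{\bbS^{m-d}}.
\]
Let $h=(1+|x|^2)^{-(m-2)/2}(1-|x|^2)^{(m-d)/2}$, and let $\cE$ be the space of functions $hu$, where $u\in\cH_n^{m+1}$ depends only on $x$. They are even and satisfy
\begin{equation}\label{eq}
\Delta w+qw=0,\qquad q=\frac{4\la_n}{(1+|x|^2)^2}-\frac{\Delta h}h,
\end{equation}
where $\Delta$ is now the Euclidean Laplacian. Write $\log h=g(|x|^2)$. The first three derivatives of $g$ are $O(m)$ on $[0,\frac12]$, and $\Delta h/h=2dg'+4|x|^2(g''+g'^2)$. Since $m\le n$, there is an absolute constant $\rho\in(0,\frac1{10}]$ such that
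\[
n^2\le q\le9n^2,\qquad|\nabla q|\le n^2\qquad\text{in }U=B(0,\rho).
\]
We need a three-ball inequality whose exponent does not depend on $d$. The proof is the usual convexity argument of Agmon and Almgren.

\begin{lemma}\label{three}
Let $w$ satisfy {\rm(\ref{eq})} in $B=B(p,r)\subset U$.
\begin{itemize}
\item[\rm(i)] If $r=n^{-2}$, then $|w(p)|\le n^{2d}\|w\|_{L^2(B)}$.
\item[\rm(ii)] Let $\frac1d\le\delta\le\frac12$ and $D\ge d^4+d^2nr$. If $|w|\le1$ in $B$ and $|w|\le e^{-D}$ in $B(p,r/12)$, then $|w|\le e^{-\delta D/10}$ in $B(p,(1-\delta)r)$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $W(x,s)=w(x)e^{4ns}$ of $d+1$ variables satisfies $\Delta W=bW$, where $b=16n^2-q\ge7n^2$. Hence $W^2$ is subharmonic. A ball of radius $r$ in $\bbR^{d+1}$ has volume at least $(2r/\sqrt{d+1})^{d+1}$, so the mean value inequality gives (i).

Define $\varphi(t)\in L^2(\bbS^d)$ by $\varphi(t)(\omega)=e^{(d-1)t/2}W((p,0)+e^t\omega)$. Then
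\[
\varphi''=A\varphi,\qquad A=-\Delta_{\bbS^d}+\tfrac14(d-1)^2+e^{2t}b,
\]
and $A'\ge0$ because $|\nabla b|\le n^2$. The function $\scal{A\varphi}{\varphi}-\|\varphi'\|^2$ tends to zero at $-\infty$ and has derivative $\scal{A'\varphi}{\varphi}\ge0$. Thus $(\|\varphi\|^2)''\ge4\|\varphi'\|^2$, and $\log\|\varphi\|$ is convex.

Let $H(s)$ be the quadratic mean of $W$ over the sphere of radius $s$ about $(p,0)$. We have shown that $\log H$ is convex in $\log s$. Since $H\le e^{4nr}$, $H(r/12)\le e^{4nr-D}$, and $2\log12<5$, we get $H((1-\delta/2)r)\le e^{4nr-\delta D/5}$. At points within $(1-\delta)r$ of the centre, the Poisson kernel of this sphere is at most $2(2/\delta)^d\le e^{2d^2}$. So $|w|\le\exp(d^2+4nr-\delta D/5)\le e^{-\delta D/10}$ there.
\end{proof}

Set $R=3\sqrt{d/m}$; note that $R\to0$ as $n\to\infty$.

\begin{lemma}\label{pot}
Let $F\in L^2(U)$ be even, vanish for $|x|>3R$, and be orthogonal to $\cE$. Then $\Delta w+qw=F$ has a solution $w\in H^2(U)\cap H^1_0(U)$ with zero mean on the spheres $|x|=r>3R$, and such that
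\[
\|w\|\le2\|F\|,\qquad\|w\|_{L^2(U\setminus B(0,6R))}\le2^{-n/2}\|F\|.
\]
\end{lemma}
\begin{proof}
Expand $F$ in spherical harmonics of $x/|x|$; only even degrees occur. Let $F_1$ and $F_2$ be the parts of degrees $\le n$ and $>n$, respectively. Since $q$ is radial, we may treat them separately.

Let $Y\in\cH^d_{n-2j}$, $Y\ne0$. The polynomials $Y(X')\sum_{i=0}^jc_i|X'|^{2i}|X''|^{2j-2i}$ form a space of dimension $j+1$, which the Laplacian maps into a space of dimension $j$. Hence $\cE$ contains a nonzero function $f(|x|)Y(x)$. Choose $\rho'\in(3R,\rho)$ such that the Dirichlet problem for $\Delta+q$ in $B(0,\rho')$ is uniquely solvable; then $f(\rho')\ne0$. Solve this problem with the $Y$-component of $F$ on the right-hand side. The solution is $Y$ times a radial function. Since $F\perp fY$, Green's formula shows that its normal derivative vanishes at $|x|=\rho'$. By uniqueness for ordinary differential equations, it vanishes for $|x|>3R$.

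Summing over a basis of harmonics $Y$, we get $w_1$ supported in $|x|\le3R$ with $\Delta w_1+qw_1=F_1$. Rellich's identity gives
\begin{align*}
\int|\nabla w_1|^2+(q+x\cdot\nabla q)w_1^2&=-2\int F_1\bigl(x\cdot\nabla w_1+\tfrac{d-1}2w_1\bigr)\\
&\le2\|F\|^2+\|\nabla w_1\|^2+d^2\|w_1\|^2 .
\end{align*}
Since $q+x\cdot\nabla q\ge n^2/2$, we obtain $\|w_1\|\le\|F\|$.

If $g\in H_0^1(U)$ contains only degrees $>n$, then $\int|\nabla g|^2\ge n^2\int g^2/|x|^2$, whereas $q\le n^2/(10|x|^2)$. Thus $\Delta w_2+qw_2=F_2$ has a solution in this subspace. Let $\kappa=\max(1,|x|/3R)^{n/2}$ and $g=\kappa w_2$. Testing the equation with $\kappa^2w_2$, we get
\[
\|g\|^2\le\frac{n^2}2\int\frac{g^2}{|x|^2}\le\int|\nabla g|^2-(|\nabla\log\kappa|^2+q)g^2=-\int F_2g .
\]
So $\|\kappa w_2\|\le\|F\|$, and $w=w_1+w_2$ has the required properties.
\end{proof}

We shall carry the smallness of $w$ inside along chains of balls of small total measure. Define $\tau,\eta,r_j,D_j$ by
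\[
(1-\eta)^d=\tau=\frac{d^{55}}m,\qquad r_j=100R\,(24\eta)^j,\qquad D_j=\frac n{60}\Bigl(\frac\eta{200}\Bigr)^j,
\]
and let $J$ be the last index with $D_J\ge d^6$. From $1/n\le\tau\le1/d$ we get $4/d\le\eta\le d^{-1/2}$. Hence $D_J\le d^8$, $J\le2\log d$, and $4800^J\le d^{17}$. For $0\le j\le J$ this gives $1\le n\sqrt m\,r_j/D_j\le d^{18}$. Consequently,
\begin{equation}\label{par}
D_j\ge d^4+d^2nr_j\quad(0\le j\le J),\qquad d^6\le n\sqrt m\,r_J\le d^{26}.
\end{equation}
In particular, $r_j/d\ge1/(n\sqrt m)\ge n^{-2}$.

By the theorem of Erd\H os and Rogers \cite{ER}, for large $d$ there is a covering of $\bbR^d$ by closed unit balls of multiplicity at most $e(d\log d+d\log\log d+4d)\le d^2$. Let $P$ be the set of their centres. Let $P_j$ be a translate of $r_jP$, and put
\[
T_j^i=\bigcup_{p\in P_j\cup(-P_j)}B\bigl(p,(1-\eta+i/d)r_j\bigr),\qquad T^i=\bigcup_{j=0}^JT^i_j\qquad(0\le i\le4).
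\]
Let $\mu$ be the distribution of $x$ for a random $X\in\bbS^m$. We claim that the translates can be chosen so that
\begin{equation}\label{meas}
\mu(E)\le d^{58}/m,\qquad\text{where }E=T^4\cup\{|x|>R\}.
\end{equation}
Indeed, a ball of radius $L+1$ contains at most $d^2(L+2)^d$ points of $P$. Translate $P$ by a random vector of $B(0,L)$ with $L$ large. Then any given point is within distance $\theta\le1$ of the translate with probability at most $2d^2\theta^d$. Since $\mu$ is symmetric, we can achieve $\mu(T_j^4)\le4d^2(1-\eta+4/d)^d\le4e^8d^2\tau$. Further, $|x|\le|X'|$ and
\[
\av|X'|^{2d}=\prod_{i=0}^{d-1}\frac{d+2i}{m+1+2i}\le\Bigl(\frac{3d}m\Bigr)^d,
\]
so $\mu\{|x|>R\}\le3^{-d}\le\tau$. This proves (\ref{meas}).

Set $G=B(0,3R)\setminus\overline{T^2}$ and $T=T_J^0$.

\begin{lemma}\label{chain}
If, in Lemma~{\rm\ref{pot}}, $F$ vanishes outside $G$, then $\|w\|_{L^2(T\cap U)}\le e^{-d^4}\|F\|$.
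\end{lemma}
\begin{proof}
Let $M=2n^{2d}\|F\|$. By Lemma~\ref{three}(i), $|w|\le M$ in $T^1\cap B(0,\rho/2)$, and $|w|\le Me^{-n/3}$ for $7R\le|x|\le\rho/2$.

Let $x\in T$, $|x|\le7R$. Choose $p_J\in\pm P_J$ with $|x-p_J|<(1-\eta)r_J$, and then successively $p_j\in P_j$ with $|p_j-p_{j+1}|\le r_j$. All the balls $B(p_j,r_j)$ lie in $B(0,\rho/2)$. We prove by induction on $j\le J$ that there is $y_j$ such that
\begin{equation}\label{ind}
|y_j-p_j|\le r_j/8,\qquad|w|\le Me^{-20D_j}\ \text{ in }B(y_j,r_j/24).
\end{equation}
For $j=0$, take any $y_0$ with $|y_0-p_0|\le r_0/8\le|y_0|$, and note that $r_0/12>7R$.

Assume (\ref{ind}). By (\ref{par}), we may apply Lemma~\ref{three}(ii) in $B(y_j,r_j/2)\subset T^1$ with $\delta=\frac12$. It gives $|w|\le Me^{-D_j}$ in $B(y_j,r_j/4)\supset B(p_j,r_j/8)$. A second application gives, for $\frac1d\le\delta\le\frac12$,
\begin{equation}\label{step}
|w|\le Me^{-\delta D_j/10}\quad\text{in }B\bigl(p_j,(1-\delta)(1-\eta+1/d)r_j\bigr).
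\end{equation}
If $j<J$, take $\delta=\eta$. Then $|w|\le Me^{-20D_{j+1}}$ in $B(p_j,(1-2\eta)r_j)$. Since $\eta r_j=r_{j+1}/24$, the point $y_{j+1}=p_j+(1-3\eta)(p_{j+1}-p_j)$ satisfies (\ref{ind}).

For $j=J$, take $\delta=1/d$ in (\ref{step}); we get $|w(x)|\le Me^{-d^5/10}$. The volume of $U$ is less than $1$, and the region $|x|>7R$ is covered by Lemma~\ref{pot}. So the norm in question is at most $(2n^{2d}e^{-d^5/10}+2^{-n/2})\|F\|\le e^{-d^4}\|F\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{constr}]
We first find a positive solution of (\ref{eq}) outside $T$. Let $r=r_J$, $p\in P_J$, $B=B(p,r)$, $B'=B(p,(1-\eta)r)$, and let $\bar g$ be the mean of a function $g$ over $B$. In every dimension, $\int_B(g-\bar g)^2\le r^2\int_B|\nabla g|^2$ (see \cite{PW}). Since $\tau|B|\bar g^2\le2\int_{B'}g^2+2\int_B(g-\bar g)^2$, it follows that
\[
\int_Bg^2\le\frac3\tau\Bigl(r^2\int_B|\nabla g|^2+\int_{B'}g^2\Bigr).
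\]
Summing over $p$ and using (\ref{par}), we get, for $g\in H_0^1(U)$,
\[
\int|\nabla g|^2+r^{-2}\int_Tg^2\ge\frac\tau{3d^2r^2}\|g\|^2\ge18n^2\|g\|^2 .
\]
Thus the operator $-\Delta-q+r^{-2}1_T$ in $U$, with the Dirichlet condition, is at least $9n^2$. Let $\zeta\in H^2(U)\cap H^1_0(U)$ solve $(-\Delta-q+r^{-2}1_T)\zeta=q$. Then $\zeta$ is even and $\|\zeta\|\le1$. Testing with the negative part of $\zeta$ shows that $\zeta\ge0$. So $w_0=1+\zeta\ge1$ and $(\Delta+q)w_0=r^{-2}1_T\zeta$.

Let $hu\in\cE$ be a best approximation to $w_0$ in $L^2(G)$. Set $F=w_0-hu$ in $G$ and $F=0$ elsewhere. Then $F$ satisfies the hypotheses of Lemmas \ref{pot} and~\ref{chain}; let $w$ be the corresponding function. On $\partial U$ we have $w=0$, $w_0=1$, and the normal derivative of $w$ has zero mean. By Green's formula,
\[
\|F\|^2=\int_UFw_0=\int_Uw\,(\Delta+q)w_0=r^{-2}\int_{T\cap U}w\zeta\le n^3e^{-d^4}\|F\|.
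\]
Since $F$ satisfies (\ref{eq}) in $G$, Lemma~\ref{three}(i) gives $|F|<1$ on $K=\overline{B(0,2R)}\setminus T^3$. Hence $u>0$ on $K$. By (\ref{meas}), $K$ is not empty, so $u\ne0$.

Regard $\chi=\min\bigl(1,n\sqrt m\,\dist(x,\bbR^d\setminus K)\bigr)$ as a function on $\bbS^m$. It is supported where $u>0$, it equals $1$ when $x\notin E$, and $|\nabla\chi|\le n\sqrt m$. On the sphere, $\av\scal{\nabla u}{\nabla(\chi^2/u)}=\la_n\av\chi^2\ge0$. By the Cauchy--Schwarz inequality,
\[
\av\frac{\chi^2|\nabla u|^2}{u^2}\le4\av|\nabla\chi|^2\le4n^2m\,\mu(E).
\]
Therefore $m^{-1/2}Q_{n\sqrt m}(u)\le n\mu(E)+4n\mu(E)\le d^{59}n/m$.
\end{proof}

\section{Harmonics of large degree}

\begin{theorem}\label{large}
$v(m,n)\big/\sqrt{\la_n/m}\to0$ as $\min(m,n)\to\infty$.
\end{theorem}

We move the harmonic of Proposition~\ref{constr} to a flat torus, and then reproduce the periodic pattern on most of the sphere. The first step uses the classical convergence of elementary symmetric polynomials of independent variables to Hermite polynomials.

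\begin{lemma}\label{torus}
For every $\ep>0$ there are $l\ge3$ and a finite sum $f(y)=\sum a_\xi\cos\scal\xi y\not\equiv0$ over unit vectors $\xi\in\bbR^l$, periodic with respect to a lattice, such that $\limsup_{s\to\infty}Q_s(f)<\ep$.
\end{lemma}
\begin{proof}
Let $u=\sum c_\alpha X^\alpha$ be given by Proposition~\ref{constr} with $m=n=k$, and let $X$ be a standard Gaussian vector in $\bbR^{k+1}$. For the Euclidean gradient, $|\nabla u|^2/u^2=(k^2+\varrho^2)/|X|^2$, where $\varrho$ is the length of the spherical gradient of $\log|u|$ at $X/|X|$. Since $\E|X|^{-2}\le2/k$, concavity gives
\begin{equation}\label{gauss}
\E\min\Bigl(k,\frac{|\nabla u(X)|^2}{k\,u(X)^2}\Bigr)\le2+2\av\min\Bigl(k,\frac{\varrho^2}{k^2}\Bigr)\le2+2d^{59}.
\end{equation}
As $u$ is harmonic, $u=e^{-\Delta/2}u=\sum c_\alpha\prod_iH_{\alpha_i}(X_i)$, where $\sum_aH_a(x)t^a/a!=e^{tx-t^2/2}$.

Let $z_{ij}=\sqrt{2/M}\cos y_{ij}$, where $1\le i\le k+1$, $1\le j\le M$, and the angles $y_{ij}$ are independent and uniform. Define $H_{i,a}$ and $f_M$ by
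\[
\prod_j(1+tz_{ij})=\sum_aH_{i,a}\frac{t^a}{a!},\qquad f_M=\sum c_\alpha\prod_iH_{i,\alpha_i}.
\]
Then $f_M$ is a linear combination of products of cosines of $k$ different variables. So its frequencies have length $\sqrt k$.

Let $M\to\infty$. The sums $S_i=\sum_jz_{ij}$ converge jointly in law to the $X_i$. The sums $\sum_jz_{ij}^2$ and $\sum_j(\partial z_{ij}/\partial y_{ij})^2$ tend to $1$ in probability. Taking the logarithm of the product above, we see that $H_{i,a}-H_a(S_i)\to0$ in probability. Differentiation in $z_{ij}$ multiplies the product by $t/(1+tz_{ij})$, so also $\max_j|\partial H_{i,a}/\partial z_{ij}-H_a'(S_i)|\to0$. Thus $(f_M,|\nabla f_M|)$ converges in law to $(u(X),|\nabla u(X)|)$. By (\ref{gauss}), we can fix $M$ with $f_M\not\equiv0$ and $Q_k(f_M)\le3d^{59}$.

Let $g(t)=f_M(y+te)$, where $y$ is uniform and $e$ is an independent vector of random signs. This is a trigonometric polynomial of degree at most $k$. Lemma~\ref{count} and concavity give $\E\nu(g)\le24Q_k(f_M)$. By the Paley--Zygmund inequality, for each $y$ we have $g'(0)^2\ge\frac12|\nabla f_M(y)|^2$ with probability at least $\frac1{12}$. Hence $Q_s(f_M)\le24\,\E Q_s(g)$.

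The factorization in Lemma~\ref{count} shows that $|g'/g|\le\sum_{j\le2k}\pi/\dist(t,t_j)$ for some points $t_j$ of the circle. Since $\int_\bbR\min(s,a^2/(st^2))\,dt=4a$, the quantity $Q_s(g)$ is bounded in terms of $k$ alone and tends to $\frac4\pi\nu(g)$ as $s\to\infty$. By dominated convergence, $\limsup_{s\to\infty}Q_s(f_M)\le Cd^{59}$ with $C$ absolute.

Finally, $f(y)=f_M(y/\sqrt k)$ has $Q_s(f)=k^{-1/2}Q_{s\sqrt k}(f_M)$, and $d^{59}/\sqrt k\to0$ as $k\to\infty$.
\end{proof}

We fix $\ep$ and $f$. Until the end of the proof of the theorem, constants may depend on $f$.

\begin{lemma}\label{model}
For large even $n$ and any $\theta\in\bbR^l$, there is $Y_\theta\in\cH_n^{l+1}$ such that $Y_\theta$ and its Euclidean gradient are $O(n^{l+1})$ on $\bbS^l$, and
\[
Y_\theta(z)=f(y)+O(n^{-1/5}),\qquad
|\nabla Y_\theta(z)|\le n\bigl(|f(y)|+|\nabla f(y)|+O(n^{-1/5})\bigr)
\]
whenever $z=(z_0,z')\in\bbS^l$, $z_0>0$, $|z'|\le2n^{-2/5}$, and $y=nz'+\theta$.
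\end{lemma}
\begin{proof}
Let $Z$ be the Gegenbauer polynomial of degree $n$ for $\bbS^l$, normalized by $Z(0)=1$. Then $|Z|\le\binom{n+l-2}n$ on $[-1,1]$. The function $g(s)=Z(\sin s)$ satisfies $g''+\kappa^2g=(l-1)g'\tan s$, where $\kappa^2=n(n+l-1)$. By Gronwall's inequality, $(g,g'/\kappa)=(\cos\kappa s,-\sin\kappa s)+O(s^2)$ for $|s|\le1$. Therefore
\[
(Z(t),Z'(t)/n)=(\cos nt,-\sin nt)+O(n^{-1/5})\qquad\text{for }|t|\le3n^{-2/5}.
\]
For each $\xi$ put $\xi^*=(\sin\beta,\xi\cos\beta)$, where $n\beta\in[0,2\pi)$ is congruent to $\scal\xi\theta$ modulo $2\pi$. Set $Y_\theta(z)=\sum a_\xi Z(\scal{\xi^*}z)$ on $\bbS^l$. For the points $z$ in question, $n\scal{\xi^*}z=\scal\xi y+O(n^{-4/5})$ modulo $2\pi$, and the spherical gradient of $\scal{\xi^*}z$ is $(0,\xi)+O(n^{-2/5})$. The radial derivative of $Y_\theta$ is $nY_\theta$. This proves the local estimates. The global bound for the gradient follows from Bernstein's inequality.
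\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
By (\ref{mono}), we may assume that $n$ is even. Since $f$ is a nonzero trigonometric polynomial, there is $\beta>0$ such that $\{|f|<t\}$ has measure $O(t^\beta)$ in the torus. Put $L=\max(100,10/\beta)$. If $n\le m^L$, then by Theorem~\ref{main} the ratio in question is $O(e^{60\sqrt{\log n}}n^{-1/(2L)})$, which tends to zero. So let $n>m^L$, with $m>l$ large.

Use coordinates $X_0,\dots,X_m$, and let $S$ be the linear map which divides $X_0$ by $\sqrt2$. Let $\cC$ be a maximal $n^{-1/2}$-separated subset of $\{c\in\bbS^m:|c_0|\ge m^{-2}/2\}$; it has at most $n^m$ points. For $c\in\cC$, choose orthonormal vectors $e_1,\dots,e_l$ orthogonal to $c$ and to the $X_0$-axis, and set
\[
A_cX=\bigl(\scal X{Sc},\,|Sc|\scal X{e_1},\dots,|Sc|\scal X{e_l}\bigr).
\]
The rows of $A_c$ are orthogonal and have the same length $|Sc|\le1$. Thus $Y_\theta\circ A_c\in\cH_n^{m+1}$. For $X\in\bbS^m$, let $b=SX/|SX|$ and $\delta_c^2=1-\scal bc^2$. Since $|Sc|^2=1-c_0^2/2$,
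\begin{equation}\label{peak}
1-\delta_c^2\le\frac{|A_cX|^2}{|SX|^2}\le1-\frac{c_0^2\delta_c^2}2 .
\end{equation}
We add these harmonics with random weights, so that one term dominates at most points (compare the exponential shifts of \cite{MPX}):
\[
u=\sum_{c\in\cC}\exp(n^{1/10}\gamma_c)\,Y_{\theta_c}\circ A_c .
\]
Here the $\gamma_c$ are exponential variables of mean $1$, the $\theta_c$ are uniform in a period cell of $f$, and all are independent.

Fix $X$ with $|X_0|\ge m^{-2}$; the excluded part of the sphere has relative measure at most $m^{-3/2}$. Put $W_c=\exp(n^{1/10}\gamma_c)|A_cX|^{n-1}$, and from now on let $c$ be the index with the largest $W_c$. With probability at least $1-1/n$, all the exponential variables are at most $(m+1)\log n$. Condition on the maximizing index and on the other weights. Since the exponential law has no memory, with probability at least $1-n^{-1/20}$ the largest weight exceeds each other one by the factor $\exp(n^{1/20})$. Assume that both events occur.

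Some point of $\cC$ is within $n^{-1/2}$ of $b$. By the first inequality in (\ref{peak}), $W_c\ge\frac12|SX|^{n-1}$. The second one then gives
\[
\delta_c^2=O(m^5n^{-9/10}\log n),\qquad\text{so}\quad\delta_c\le n^{-2/5}.
\]
Hence $|A_cX|\ge\frac12$, and Lemma~\ref{model} applies to one of the points $z=\pm A_cX/|A_cX|$. The sign is immaterial because $n$ is even. The other terms contribute $O(n^{m+l+1}\exp(-n^{1/20})W_c)=O(W_c/n)$ to $u(X)$ and to $\nabla u(X)$. Let $y=nz'+\theta_c$. If $|f(y)|\ge n^{-1/10}$, it follows that
\[
\frac{|\nabla u(X)|}{|u(X)|}\le3n\Bigl(1+\frac{|\nabla f(y)|}{|f(y)|}\Bigr).
\]
Given $X$ and the exponential variables, $y$ is uniform on the torus. Therefore
\[
\frac1n\E Q_{n\sqrt m}(u)\le18Q_{\sqrt m}(f)+\frac{18}{\sqrt m}+\sqrt m\,\bigl(m^{-3/2}+2n^{-1/20}+O(n^{-\beta/10})\bigr).
\]
The right-hand side is less than $19\ep$ for large $m$, uniformly in $n>m^L$. A realization with $Q_{n\sqrt m}(u)\le19\ep n<n\sqrt m$ is nonzero, and (\ref{VQ}) gives $v(m,n)\le456\,\ep n/\sqrt m\le456\,\ep\sqrt{\la_n/m}$. Since $\ep$ is arbitrary, the theorem follows.
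\end{proof}

\begin{corollary}
Let $\phi\in\cH_n^{m+1}$ be zonal. As $\min(m,n)\to\infty$,
\[
\inf_{u\ne0}\frac{\frh^{m-1}(N_u)}{\frh^{m-1}(N_\phi)}\to0,\qquad
\inf_{u\ne0}\frac{\frh^{m-1}(N_u)}{\frh^m(\bbS^m)\sqrt{\la_n}}\to0 .
\]
\end{corollary}
\begin{proof}
The second assertion follows from Theorem~\ref{large} and $\omega_{m-1}\le\sqrt m\,\omega_m$. For the first, let $s$ be the latitude and $\alpha=(m-1)/2$. The function $g=\phi\cos^\alpha s$ satisfies
\[
g''+\bigl(\la_n+\alpha-\alpha(\alpha-1)\tan^2s\bigr)g=0 .
\]
For $|s|\le m^{-1/2}$ the coefficient is at least $\la_n$. By Sturm's theorem, $g$ has at least $\lfloor\frac2\pi\sqrt{\la_n/m}\rfloor$ zeroes there. Each contributes $\cos^{m-1}s\ge\frac12$ to $V(\phi)$. Thus $V(\phi)\ge\frac1{2\pi}\sqrt{\la_n/m}$ for $n\ge3$.
\end{proof}

\section{The least inner radius}

As in \cite{Gi}, $\inr(\bbS^m\setminus N_u)$ is the largest geodesic distance from a point of $\bbS^m$ to $N_u$. Let $\psi=\Re(X_1+iX_2)^n$. The inequality below amounts to M.~Riesz's lemma on trigonometric polynomials, applied on great circles.

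\begin{theorem}\label{inner}
For every nonzero $u\in\cH_n^{m+1}$,
\[
\inr(\bbS^m\setminus N_u)\ge\frac\pi{2n}=\inr(\bbS^m\setminus N_\psi).
\]
If $m=2$, equality holds only for multiples of rotations of $\psi$.
\end{theorem}
\begin{proof}
The nodal domains of $\psi$ are lunes of angle $\pi/n$, which gives the equality. Normalize $u$ so that $u(a)=\max|u|=1$. Let $f$ be its restriction to a great circle starting at $a$. The Bernstein--Szeg\H o inequality $f'^2+n^2f^2\le n^2$ (see \cite[\S5.1]{BE}) shows that $\arccos f$ is $n$-Lipschitz. Hence $f(t)>0$ for $|t|<\pi/2n$.

Suppose that $m=2$ and equality holds. Then $f(\pi/2n)=0$ for one of these circles, say $X_3=0$ with $a=(1,0,0)$. This forces $f=\cos nt$ on $[0,\pi/2n]$, hence everywhere. So $u=\psi$ on the plane $X_3=0$. On this plane, $\partial u/\partial X_3$ is a form of degree $n-1$. It vanishes on the $n$ lines through the points where $|f|=1$, since these are extrema of $u$ on the sphere. Thus it vanishes identically. The harmonic polynomials $u$ and $\psi$ have the same Cauchy data, so $u=\psi$.
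\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} P. B\'erard, Volume des ensembles nodaux des fonctions propres du laplacien, S\'em. Bony--Sj\"ostrand--Meyer 1984--1985, Exp. 14.
\bibitem{BE} P. Borwein, T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities}, Springer, 1995.
\bibitem{Br} J. Br\"uning, \"Uber Knoten von Eigenfunktionen des Laplace--Beltrami-Operators, Math. Z. 158 (1978), 15--21.
\bibitem{BGLS} L. Buhovsky, A. Gl\"ucksam, A. Logunov, M. Sodin, Translation-invariant probability measures on entire functions, J. Anal. Math. 139 (2019).
\bibitem{DF} H. Donnelly, C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, Invent. Math. 93 (1988), 161--183.
\bibitem{ER} P. Erd\H os, C.A. Rogers, Covering space with convex bodies, Acta Arith. 7 (1962), 281--285.
\bibitem{Fe} H. Federer, {\it Geometric Measure Theory}, Springer, 1969.
\bibitem{Gi} V.M. Gichev, Some remarks on spherical harmonics, St. Petersburg Math. J. 20 (2009), 553--567; arXiv:0705.2547.
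\bibitem{Ko} G. Kokarev, On the nodal sets of harmonic functions, arXiv:2612.49448.
\bibitem{Lo} A. Logunov, Nodal sets of Laplace eigenfunctions: proof of Nadirashvili's conjecture and of the lower bound in Yau's conjecture, Ann. of Math. 187 (2018), 241--262.
\bibitem{LPS} A. Logunov, M.E. Lakshmi Priya, A. Sartori, Almost sharp lower bound for the nodal volume of harmonic functions, Comm. Pure Appl. Math. 77 (2024).
\bibitem{MPX} G. Miller, R. Peng, S.C. Xu, Parallel graph decompositions using random shifts, Proc. SPAA 2013.
\bibitem{NPS} F. Nazarov, L. Polterovich, M. Sodin, Sign and area in nodal geometry of Laplace eigenfunctions, Amer. J. Math. 127 (2005), 879--910.
\bibitem{PW} L.E. Payne, H.F. Weinberger, An optimal Poincar\'e inequality for convex domains, Arch. Rational Mech. Anal. 5 (1960), 286--292.
\bibitem{RS} A. R\"uland, M. Salo, Quantitative Runge approximation and inverse problems, Int. Math. Res. Not. 2019, no. 20.
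\bibitem{Sa} A. Savo, Lower bounds for the nodal length of eigenfunctions of the Laplacian, Ann. Global Anal. Geom. 19 (2001), 133--151.
\bibitem{Wa} Z. Wang, Sharp lower bounds for the volumes of nodal and positivity sets of harmonic functions, arXiv:2609.11444.
\end{thebibliography}
\end{document}
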